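\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RowS}{RowSpace}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
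\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The cokernels of random block matrices with an arbitrary pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random $p$-adic block matrices with an arbitrary pattern of random blocks. If the blocks are large enough, the cokernel is exponentially close in total variation to a universal random group $\Gamma_P$, where $P$ is a poset determined by the pattern. For every $P$ and $d$, we show that $\log|\Gamma_P/p^d\Gamma_P|$ has the same order as the logarithm of the number of unions of $d$ antichains of $P$. The fluctuations are of constant order whenever $P$ has bounded width. Finally, the fluctuations of matrix products found by Nguyen and Van Peski turn out to be extremal: they minimize a second moment among all patterns, and every sequence of patterns attaining the minimum has these fluctuations. For bounded width, this happens if and only if two random down-sets of $P$ are comparable with high probability.
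\end{abstract}

\section{Introduction}

Fix a prime $p$. For an $N\times N$ matrix $\bM$ over $\Z_p$, we write
\[\cok(\bM)=\Z_p^N/\RowS(\bM).\]
For a nonsingular integer matrix, this is the Sylow $p$-subgroup of the usual cokernel. We also fix $\varepsilon>0$. A $\Z_p$-valued random variable is \emph{balanced} if no residue class mod $p$ has probability more than $1-\varepsilon$. A random matrix or vector is balanced if its entries are independent and balanced. Friedman and Washington~\cite{FW} showed that the cokernel of a large Haar random matrix follows the \emph{Cohen--Lenstra distribution}~\cite{CL}, which gives mass $|\Aut(G)|^{-1}\prod_{i\ge1}(1-p^{-i})$ to the finite abelian $p$-group $G$. Wood~\cite{Wood} extended this to all balanced matrices.

The picture can change once some entries are forced to be zero. Conditions under which the Cohen--Lenstra limit survives were given in \cite{KLY,Mband,JKLY,Raj}. Much less is known about what replaces it when it fails, and the main examples all have a one-dimensional structure. Nguyen and Van Peski~\cite{NVP1,NVP2} studied products of $k$ independent matrices. They proved that for growing $k$ the rank of the cokernel is $\log_pk+O(1)$, and that the error term has a universal law, first found by Van Peski~\cite{VPlocal}. The same law governs uniform triangular matrices over finite fields~\cite{VPtri}. M\'esz\'aros~\cite{Mes} found it for block lower triangular matrices with $k\times k$ blocks of size at least $n$, provided that the diagonal and subdiagonal blocks are balanced and $\log k=o(n)$. See also \cite{Mbidiag} for larger $k$, and \cite{Lvov} for total variation estimates for products modulo a fixed power of $p$.

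The question behind \cite{Mes} is which random groups of growing order share these fluctuations. We study it for arbitrary block patterns, together with two more basic questions: what is the distribution of the cokernel, and how large is it?

Our setting is the following. Let $\bM=(\bM_{i,j})_{1\le i,j\le k}$ be a random block matrix over $\Z_p$, where $\bM_{i,j}$ is of size $n_i\times n_j$, and let $n=\min n_i$. The \emph{pattern} is a directed graph on $\{1,\dots,k\}$ with a loop at every vertex. We assume that:
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} The blocks $\bM_{i,j}$ such that $j\to i$ is an edge are independent and balanced;
\item\label{A2} The family of these blocks is independent of the family of the remaining blocks;
\item\label{A3} If there is no directed path from $j$ to $i$, then $\bM_{i,j}=0$.
\end{enumerate}
Let $P$ be the set of strongly connected components of the pattern, and write $y\le x$ if $x$ can be reached from $y$. Let $m$ be the largest number of vertices in a component. The matrices of \cite{Mes} correspond to a directed path, so for them $P$ is a chain and $m=1$.

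A subset of a finite poset $P$ is a \emph{$d$-family} if it contains no chain of $d+1$ elements, or equivalently, if it is a union of $d$ antichains. Let $N_d(P)$ be the number of $d$-families. Then
\[Z(P)=N_1(P)\]
is the number of antichains, and also the number of down-sets. The \emph{width} of $P$ is the size of its largest antichain.

We attach a random group to $P$. Take independent Cohen--Lenstra groups $C_x\cong\bigoplus_i\Z/p^{\lambda_i(x)}\Z$ for $x\in P$. Form a block matrix indexed by $P$, in which the $x$th diagonal block is the (possibly empty) diagonal matrix with entries $p^{\lambda_i(x)}$, the blocks $(x,y)$ with $y<x$ are independent and Haar random, and all other blocks are zero. Let $\Gamma_P$ be its cokernel.

\begin{theorem}\label{thmuniv}
There are $c,K>0$ depending only on $p$ and $\varepsilon$ such that every $\bM$ satisfying \ref{A1}--\ref{A3} has
\[d_{TV}\big(\cok(\bM),\Gamma_P\big)\le K\,3^m\,Z(P)^2\,e^{-cn}.\]
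\end{theorem}

The theorem concerns the entire group, and it applies as soon as $m+\log Z(P)$ is at most a small multiple of $n$. For a chain, $Z(P)=k+1$, so this includes the range of \cite{Mes}. In Section~\ref{secsharp} we show that neither $m$ nor $\log Z(P)$ can be allowed to grow faster than $n$.

Suppose for example that all blocks are $n\times n$, and that they are independent, each being balanced or zero. By Hall's marriage theorem, either $\bM$ is always singular, or a permutation of the block columns puts balanced blocks on the diagonal. In the second case $P$ is the Dulmage--Mendelsohn poset~\cite{DM} of the pattern. As $Z(P)\le2^k$, Theorem~\ref{thmuniv} describes the cokernel for \emph{every} such pattern with $k=o(n)$.

Our second theorem gives the shape of $\Gamma_P$. Note that $\log_p|\Gamma/p^d\Gamma|=\sum_{i=1}^d\rank(p^{i-1}\Gamma)$ is the number of boxes in the first $d$ columns of the Young diagram of $\Gamma$.

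\begin{theorem}\label{thmshape}
Let $P$ be a finite poset, let $d\ge1$ and $N_d=N_d(P)$. Let $\Gamma$ be either $\Gamma_P$, or the cokernel of a block matrix indexed by $P$, with square diagonal blocks of arbitrary positive sizes, whose blocks $(x,y)$ are independent and Haar random for $y\le x$ and zero otherwise.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-2N_d^{-1/(16p)}$,
\[\frac{1}{16p}\log N_d\le\log|\Gamma/p^d\Gamma|\le30\log N_d.\]
The same bounds hold for $\E\log|\Gamma/p^d\Gamma|$.
\item If $P$ has width $w$, then for all $t>0$,
\[\P\Big(\big|\log|\Gamma/p^d\Gamma|-\log N_d\big|>dw\log(8p)+t\Big)\le2e^{-t}.\]
Consequently, for fixed $i$ and $w$, the variables $\rank(p^{i-1}\Gamma)-\log_pZ(P)$ form a tight family as $P$ ranges over all posets of width at most $w$.
\end{enumerate}
\end{theorem}

The constants in (a) depend neither on $P$ nor on $d$, and blocks of size one are allowed. In particular, the corank of a uniform random element of the incidence algebra of $P$ over $\F_p$ is of order $\log Z(P)$. For the grid $P=[a]\times[b]$ with $a\le b$, we have $Z(P)=\binom{a+b}{a}$. So the rank is of order $a\log(2b/a)$, and it is $(1+o(1))a\log_p(b/a)$ in probability if $b/a\to\infty$.

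Theorem~\ref{thmshape} can be viewed as a random counterpart of a theorem of Saks and Gansner~\cite{Saks,Gansner}. They showed that for a \emph{generic} nilpotent element of the incidence algebra, the first $d$ columns of the Jordan type have as many boxes as the largest $d$-family has elements, which is the invariant of Greene and Kleitman~\cite{GK}. In our setting the number of $d$-families takes over the role of their maximal size.

We turn to limit laws. For a finite abelian $p$-group $G$, let $\ell(G)=\log_p|G|$, and let $c(G)$ be the number of composition series of $G$. For a partition $\lambda$ with conjugate $\lambda'$, let $G_{\lambda'}=\bigoplus_i\Z/p^{\lambda_i'}\Z$. By \cite{NVP2}, for each $\chi>0$ there is a random weakly decreasing vector $\mathcal L_{d,p^{-1},\chi}\in\Z^d$, unique in law, such that
\[\E\,p^{\langle\mathcal L_{d,p^{-1},\chi},\lambda\rangle}=\frac{((p-1)\chi)^{|\lambda|}}{|\lambda|!}\,c(G_{\lambda'})\]
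for all partitions $\lambda$ with at most $d$ parts. This is the law that appears for matrix products. Set
\[\theta=\frac{p+1}{2},\]
and observe that $\E p^{2\mathcal L}/(\E p^{\mathcal L})^2=\theta$ for $\mathcal L=\mathcal L_{1,p^{-1},\chi}$.

For down-sets $I,J$ of $P$, let $\kappa(I,J)$ be the number of connected components of the comparability graph of $P$ restricted to $I\triangle J$. If $I$ and $J$ are independent and uniform, then by Lemma~\ref{lemsecond} below,
\begin{equation}\label{ratio}
\Theta(P):=\frac{\E|\Gamma_P/p\Gamma_P|^2}{(\E|\Gamma_P/p\Gamma_P|)^2}=\E\,\theta^{\kappa(I,J)}\ \ge\ \theta-\frac{\theta-1}{Z(P)}.
\end{equation}
So matrix products have the smallest possible limiting value of this ratio. The next theorem says that this one number already determines the fluctuations of all the columns. We write $\lfloor x\rceil$ for a nearest integer to $x$.

\begin{theorem}\label{thmlimit}
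Let $(P_h)$ be finite posets such that $Z_h=Z(P_h)\to\infty$ and the fractional part $\{-\log_pZ_h\}$ tends to $\zeta$. Let $\chi=p^{-\zeta}/(p-1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\Theta(P_h)\to\theta$, then for every $d\ge1$,
\begin{equation}\label{conv}
\big(\rank(p^{i-1}\Gamma_{P_h})-\lfloor\log_pZ_h+\zeta\rceil\big)_{i=1}^d\longrightarrow\mathcal L_{d,p^{-1},\chi}\quad\text{in distribution.}
\end{equation}
\item Assume that the posets $P_h$ have bounded width. If two independent uniform down-sets of $P_h$ are comparable with probability tending to $1$, then \eqref{conv} holds for every $d$. Otherwise, no sequence of shifts of $\rank(\Gamma_{P_h})$ converges to $\mathcal L_{1,p^{-1},\chi'}$ for any $\chi'>0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thmuniv}, these conclusions pass to $\cok(\bM)$ when $m+\log Z(P)=o(n)$. Here are some examples with $k\to\infty$.
\begin{itemize}
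\item A chain gives the limit theorem of \cite{Mes}.
\item If the balanced blocks lie on the diagonal and on the second and third subdiagonals, then $Z(P)=2k$, and we get the law of a product of $2k$ matrices.
\item Stack $k$ antichains of size $w$ on top of each other. Then $\Theta(P)\le\theta+k(p+3)^w/Z(P)^2$, so (a) applies if $k(4/(p+3))^w\to\infty$. Thus the width need not be bounded.
\item For the ladder $[2]\times[k]$, the variable $\kappa$ equals $1$ and $2$ with limiting probabilities $1/3$ and $2/3$. The fluctuations are of constant order, but $\Theta\to(\theta+2\theta^2)/3$. Their subsequential limits are therefore neither the law of Nguyen and Van Peski nor a sum of independent variables with such laws. We do not identify these limits.
\end{itemize}

The proofs in \cite{NVP2,Mes} compute all the moments. That is not enough here: in Theorem~\ref{thmshape} the moments can exceed the typical values by exponential factors, and in Theorem~\ref{thmlimit} only two of them are under control. Instead we build the group one extension at a time, and use the moment method of \cite{NVP2} only at the very end.

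\section{Preliminaries}

We write $\T=\mathbb Q_p/\Z_p$, and $G[q]$ for the $q$-torsion of a group $G$. We identify $\Hom(\cok(\bM),G)$ with $\{\bg\in G^N:\bM\bg=0\}$. For a finite abelian $p$-group $\Gamma$, we have $|\Hom(\Gamma,\Z/p^d\Z)|=|\Gamma/p^d\Gamma|$. Constants $c,K>0$ depend only on $p$ and $\varepsilon$, and may change from line to line.

\begin{lemma}\label{lemCL}
Let $C$ be a Cohen--Lenstra group, or the cokernel of an $n\times n$ Haar random matrix. Then
\[\P(C\cong\Z/p\Z)\ge\frac1{4p},\qquad\P(|C|=p^j)\le4p^{-j},\qquad\E|\Sur(C,G)|\le1,\]
and the last bound is an equality in the Cohen--Lenstra case. The two laws have total variation distance at most $2p^{-n}$.
\end{lemma}
\begin{proof}
The moments are classical, see \cite{CL,Wood}. By \cite{FW}, in the Haar case a group $G$ of rank $r\le n$ has probability
\[|\Aut(G)|^{-1}\prod_{i=1}^n(1-p^{-i})\prod_{i=n-r+1}^n(1-p^{-i}).\]
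Moreover, $\sum_{|G|=p^j}|\Aut(G)|^{-1}=p^{-j}\prod_{i\le j}(1-p^{-i})^{-1}$ by \cite{CL}, and $\prod_i(1-p^{-i})>1/4$. This gives the first two bounds. The Haar probability of any $G$ is at least $1-p^{\rank(G)-n}$ times its Cohen--Lenstra probability, and $p^{\rank(G)}$ has Cohen--Lenstra mean $2$. This gives the last statement.
\end{proof}

The next lemma follows from the case $G=\Z/p\Z$ of \cite[Lemma 2.2]{Mes}, which rests on the estimates of \cite{Wood}.

\begin{lemma}\label{lemWood}
If $n$ is large enough in terms of $p$ and $\varepsilon$, then every balanced $n\times n$ matrix $\bA$ satisfies $\sum_{0\ne\bg\in\F_p^n}\max_{\bff}\P(\bA\bg=\bff)\le2$.
\end{lemma}

Given a square matrix $\bA$ and a random vector $\bb$, let $\Delta(\bA,\bb)$ be the total variation distance between the law of $\bb$ in $\Z_p^N/\bA\Z_p^N$ and the uniform law, with $\bA$ held fixed. If $\det\bA=0$, we set $\Delta(\bA,\bb)=1$.

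\begin{proposition}\label{propblock}
Let $\bA$ be a balanced $n\times n$ matrix and $\bb$ an independent balanced vector. Then $\cok(\bA)$ is within $Ke^{-cn}$ of the Cohen--Lenstra distribution in total variation, and $\E\Delta(\bA,\bb)\le Ke^{-cn}$.
\end{proposition}

For i.i.d.\ entries, an exponential rate of convergence is stated by Maples~\cite{Maples}. We need the version above, and prove it in the Appendix.

We will also use the rescaled moment method in the following form, see also \cite[Theorem 2.4]{Mes}.

\begin{theorem}[{Nguyen and Van Peski \cite[Theorem 1.2 and Proposition 5.3]{NVP2}}]\label{thmNVP}
Let $Z_h\to\infty$ with $\{-\log_pZ_h\}\to\zeta$, and let $\chi=p^{-\zeta}/(p-1)$. If the random finite abelian $p$-groups $\Gamma_h$ satisfy
\[Z_h^{-\ell(G)}\,\E|\Hom(\Gamma_h,G)|\to c(G)/\ell(G)!\]
for all finite abelian $p$-groups $G$, then \eqref{conv} holds for every $d$, with $\Gamma_h$ in place of $\Gamma_{P_h}$.
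\end{theorem}

A \emph{$P$-matrix} is a block matrix $\bM$ indexed by $P$, with nonsingular diagonal blocks $\bA_x$, such that $\bM_{x,y}=0$ unless $y\le x$. For $S\subseteq P$, let $\bM_S$ be the corresponding principal submatrix, and let $\Gamma_S=\cok(\bM_S)$. We abbreviate $\Gamma_{\{y:y\le x\}}$ as $\Gamma_{\le x}$, and define $\Gamma_{<x}$ similarly. For down-sets $D\subseteq D'$, the nonsingularity of $\bM_{D'\setminus D}$ gives an exact sequence
\begin{equation}\label{exact}0\to\Gamma_D\to\Gamma_{D'}\to\Gamma_{D'\setminus D}\to0.\end{equation}
The \emph{marked group} of $D$ is $\Gamma_D$ together with its subgroups $\Gamma_{\le y}$, $y\in D$.

\begin{lemma}\label{lemext}
Let $D$ be a down-set, and let $x$ be minimal in $P\setminus D$. Put $C=\cok(\bA_x)$ and $U=\Gamma_{<x}=\sum_{y<x}\Gamma_{\le y}$. Let $\bb_l$ be the columns of $(\bM_{x,y})_{y<x}$, and let $u_l\in U$ be the classes of the corresponding basis vectors. Up to isomorphism, the marked group of $D\cup\{x\}$ is determined by the marked group of $D$, by $C$, and by the class
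\begin{equation}\label{class}\sum_l\bb_l\otimes u_l\in(\Z_p^N/\bA_x\Z_p^N)\otimes U\cong\Ext(C,U).\end{equation}
\end{lemma}
\begin{proof}
The rows of $\bA_x$ give a free resolution of $C$, from which $\Ext(C,U)\cong U^N/\bA_xU^N$. Up to sign, \eqref{class} is the class of the extension $0\to U\to\Gamma_{\le x}\to C\to0$. The group $\Gamma_{D\cup\{x\}}$ is the pushout of $\Gamma_D\leftarrow U\to\Gamma_{\le x}$.
\end{proof}

Suppose that the $u_l$ with $l$ in some set generate $U$, and that the corresponding $\bb_l$ are uniform modulo $\bA_x\Z_p^N$, independent of each other and of the other columns. Then \eqref{class} is uniform. In particular, $\Gamma_P$ is built by repeatedly choosing a Cohen--Lenstra group $C$ and a uniform element of $\Ext(C,U)$.

Let $\Sub(G)$ be the lattice of subgroups of $G$. For an order-preserving map $H:P\to\Sub(G)$, write $H_x^-=\sum_{y<x}H_y$ and $S(H)=\{x:H_x\ne H_x^-\}$. Then $S(H)$ is an $\ell(G)$-family, and $H$ is determined by its restriction to $S(H)$. The next lemma is the poset form of the chain count in \cite{NVP1,Mes}. For mean kernel sizes under general support constraints, see \cite{RV}.

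\begin{lemma}\label{lemmoment}
Let $\Gamma$ be as in Theorem~\ref{thmshape}, and let $C_x=\cok(\bA_x)$. Then
\[\E\big(|\Hom(\Gamma,G)|\ \big|\ (\bA_x)_{x\in P}\big)=\sum_H\prod_{x\in P}|\Sur(C_x,H_x/H_x^-)|,\]
where $H$ runs over the order-preserving maps $P\to\Sub(G)$. Hence $\E|\Hom(\Gamma,G)|$ is at most the number of such maps, with equality for $\Gamma_P$.
\end{lemma}
\begin{proof}
Let $\bA_x$ have size $n_x$. Given $\bg=(\bg_x)$, let $H_x$ be generated by the coordinates of all the $\bg_y$ with $y\le x$. The $x$th block of $\bM\bg$ is $\bA_x\bg_x$ plus a uniform element of $(H_x^-)^{n_x}$, and these blocks are independent. So the $x$th block vanishes with probability $|H_x^-|^{-n_x}$ if $\bA_x\bg_x\in(H_x^-)^{n_x}$, and never otherwise. Summing over the $\bg_x\in H_x^{n_x}$ whose coordinates generate $H_x/H_x^-$ gives $|\Sur(C_x,H_x/H_x^-)|$. The last statement follows from Lemma~\ref{lemCL}.
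\end{proof}

\begin{lemma}\label{lemsecond}
We have $\E|\Gamma_P/p\Gamma_P|=Z(P)$ and $\E|\Gamma_P/p\Gamma_P|^2=\sum_{I,J}\theta^{\kappa(I,J)}$, where $I$ and $J$ run over the down-sets of $P$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemmoment} with $G=\F_p$ and $G=\F_p^2$. The first case is clear. An order-preserving map to $\Sub(\F_p^2)$ consists of down-sets $I_0=\{H_x=0\}\subseteq I_1=\{H_x\ne\F_p^2\}$ and a line for each of the $\kappa$ components of $I_1\setminus I_0$. So each pair $I_0\subseteq I_1$ contributes $(p+1)^\kappa$. There are exactly $2^\kappa$ pairs $(I,J)$ with $I\cap J=I_0$ and $I\cup J=I_1$, since each component can be given to either $I$ or $J$.
\end{proof}

As $\kappa(I,J)\ge1$ for $I\ne J$, we obtain \eqref{ratio}.

\section{The proof of Theorem~\ref{thmuniv}}

\subsection{The outline of the proof}

We group the blocks according to the components of the pattern, and reveal the components along a linear extension of $P$. There are two things to check at each step.
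\begin{itemize}
\item The new diagonal block has an almost Cohen--Lenstra cokernel, in which a partly balanced vector is almost uniform. This is reduced to Proposition~\ref{propblock} by a Schur complement.
\item The basis vectors attached to the incoming edges generate $U$. Then the class \eqref{class} is almost uniform, whatever the other blocks are.
\end{itemize}

\subsection{Details of the proof}

We may assume that $n$ is large. By \ref{A2}, we may also assume that the blocks which do not correspond to edges are deterministic. Let $\eta=K3^me^{-cn}$.

\begin{lemma}\label{lemcomp}
Let $x\in P$ and $\bA=(\bM_{i,j})_{i,j\in x}$.
\begin{enumerate}[label=(\roman*)]
\item For any $\bff$, the probability that $\bA\bg=\bff$ has a nonzero solution over $\F_p$ with $\bg_i=0$ for some $i\in x$ is at most $3^m(1-\varepsilon)^n$. The same holds for $\bA^T$.
\item The group $\cok(\bA)$ is within $\eta$ of the Cohen--Lenstra distribution.
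\item Let $\bb$ be independent of $\bA$ and have independent coordinates. If $\bb$ is balanced on some block $i\in x$, then $\E\Delta(\bA,\bb)\le\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $S\subseteq x$, consider the vectors $\bg$ whose nonzero blocks are exactly those in $S$. The block rows are independent, and for $i\in S$, the $i$th block of the equation $\bA\bg=\bff$ holds with probability at most $\max_{\bff'}\P(\bM_{i,i}\bg_i=\bff')$. By Lemma~\ref{lemWood}, the expected number of solutions of this form is at most $2^{|S|}$. If $\emptyset\ne S\ne x$, then there is an edge $j\to i$ with $j\in S$ and $i\in x\setminus S$, and the $i$th block row gives a further factor $(1-\varepsilon)^n$. Summing over $S$ proves (i).

Fix $i\in x$, and write
\[\bA=\begin{pmatrix}\bM_{i,i}&\bB\\\mathbf C&\bA'\end{pmatrix}.\]
Let $r$ be the corank of $\bA'$ mod $p$. The same count gives $\E p^r\le3^m$. Together with (i), this shows that outside an event of probability $\eta$ the following hold mod $p$: we have $r\le n/2$, the matrix $\bB$ is injective on $\ker\bA'$, and the columns of $\mathbf C$ span the quotient by the image of $\bA'$. These properties do not involve $\bM_{i,i}$. Condition on $\bB,\mathbf C,\bA'$ having them.

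Choose $r$ rows of $\bB$ which give an injective map on $\ker\bA'$, and $r$ columns of $\mathbf C$ which form a basis modulo the image of $\bA'$. The submatrix of $\bA$ obtained by adding these rows and columns to $\bA'$ is invertible mod $p$ for every $\bM_{i,i}$. Indeed, for a vector in its kernel, the rows of $\bA'$ force the $r$ new coordinates to vanish, and then the $r$ new rows force the rest to vanish.

Condition also on the entries of $\bM_{i,i}$ in the chosen rows and columns. The Schur complement $\bA''$ of our submatrix is the remaining part of $\bM_{i,i}$ plus a fixed matrix over $\Z_p$. So it is balanced, and its size is at least $n/2$. We have $\cok(\bA)\cong\cok(\bA'')$. The corresponding isomorphism of the quotients by the column spaces sends $\bb$ to its coordinates in the rows of $\bA''$ plus a fixed linear function of its other coordinates. Conditioning on the latter, (ii) and (iii) follow from Proposition~\ref{propblock}.
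\end{proof}

Call a revealed component $x$ \emph{good} if $\bA_x$ is nonsingular and, for each $i\in x$, the basis vectors of block $i$ generate $\Gamma_{\le x}$. Suppose that all components revealed before $x$ are good, and condition on their rows. Let $U=\Gamma_{<x}$. Call a column $\bb_l$ \emph{active} if it lies in a block $j\notin x$ which sends an edge into $x$. Every component covered by $x$ contains such a block. Thus the $u_l$ belonging to active columns generate $U$, and we can select $\rank(U)$ of them which still generate it.

By Lemma~\ref{lemcomp}(iii), the selected columns can be replaced one by one with uniform vectors modulo the column space of $\bA_x$, at a cost of $\eta$ each. After this the class \eqref{class} is uniform. By Lemmas~\ref{lemcomp}(ii) and~\ref{lemext}, the next marked group can therefore be coupled with the next step of the construction of $\Gamma_P$, with failure probability at most $(\rank(U)+1)\eta\le|U/pU|\eta$.

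Suppose that $\bA_x$ is nonsingular, but $x$ is not good. Then a nonzero homomorphism $\Gamma_{\le x}\to\F_p$ vanishes on some block of $x$. Write it as $(\bg',\bg)$, where $\bg'\in\Hom(U,\F_p)$ and $\bg$ is the part indexed by $x$. Fix $\bg'$. By Lemma~\ref{lemcomp}(i), a suitable $\bg\ne0$ exists with probability at most $3^m(1-\varepsilon)^n$. If $\bg=0$, then $\bg'$ is nonzero at some active column, so the rows of $x$ annihilate $(\bg',0)$ with probability at most $(1-\varepsilon)^n$. Hence $x$ fails to be good with probability at most $K|U/pU|\eta$.

As long as the coupling has not failed, $U$ is isomorphic to the corresponding subgroup of $\Gamma_P$. For that subgroup, $\E|U/pU|=Z(\{y:y<x\})\le Z(P)$ by Lemma~\ref{lemsecond}. The total failure probability is thus at most $K|P|Z(P)\eta\le KZ(P)^2\eta$. This proves Theorem~\ref{thmuniv}.

\subsection{The assumptions cannot be dropped}\label{secsharp}

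Consider a star with $2w$ leaves and $n\times n$ Haar blocks, all blocks outside the pattern being zero. Let $n\to\infty$ and $w/n\to\infty$, and let $\mu$ be the mean rank of a Cohen--Lenstra group. Deleting the block row and column of the center leaves a block diagonal matrix. So the corank of $\bM$ mod $p$ is at least $(2\mu-o(1))w$ with high probability.

If all edges go both ways, then $P$ is a single point, and $\rank(\Gamma_P)$ is tight. Here $m=2w+1$. If instead $w$ edges point into the center and $w$ point out of it, then $m=1$ and $Z(P)=2^{w+1}$. The matrix defining $\Gamma_P$ has size $(2\mu+o(1))w$, and it contains a Haar submatrix with $(\mu+o(1))w$ rows and columns. So $\rank(\Gamma_P)\le(\mu+o(1))w$. In both cases the total variation distance tends to $1$.

\section{The proof of Theorem~\ref{thmshape}}

Let $N_d(z)=\sum_Sz^{|S|}$, where $S$ runs over the $d$-families of $P$, and let $\alpha=1/(8p)$. The main step is the following lemma.

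\begin{lemma}\label{lemneg}
We have $\E|\Gamma/p^d\Gamma|^{-1}\le1/N_d(\alpha)$.
\end{lemma}
\begin{proof}
To make an induction possible, we let the exponent vary over $P$. For a down-set $D$ and an order-preserving $f:D\to\Z_{\ge0}$, let
\[\cK(D,f)=\{\bg\text{ with coordinates in }\T\,:\,\bM_D\bg=0,\ p^{f(y)}\bg_y=0\text{ for all }y\in D\}.\]
Let $N(D,f)=\sum_S\alpha^{|S|}$, the sum being over those $S\subseteq D$ in which every chain with top element $y$ has at most $f(y)$ elements. We show by induction on $|D|$ that
\[W(D,f):=\big(\E|\cK(D,f)|^{-1}\big)^{-1}\ge N(D,f).\]
The lemma is the case $D=P$, $f\equiv d$. The case $D=\emptyset$ is trivial.

Let $x$ be maximal in a down-set $D^+=D\cup\{x\}$, and let $f$ be defined on $D^+$. If $f(x)=0$, then $f$ vanishes below $x$, and removing $x$ changes neither side. Assume that $f(x)\ge1$. Define $f'$ on $D$ by
\[f'(y)=\min(f(y),f(x)-1)\ \text{ if }y<x,\qquad f'(y)=f(y)\ \text{ otherwise.}\]
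This map is order-preserving. Separating the sets $S$ which contain $x$, we get
\begin{equation}\label{recursion}N(D^+,f)=N(D,f)+\alpha N(D,f').\end{equation}

Put $X=|\cK(D,f)|$, $X'=|\cK(D,f')|$, $X^+=|\cK(D^+,f)|$ and $G=\T[p^{f(x)}]$. Let $\bB=(\bM_{x,y})_{y<x}$, and consider the homomorphism
\[\varphi:\cK(D,f)\to G^{n_x}/\bA_xG^{n_x},\qquad\bg\mapsto\bB(\bg_y)_{y<x}.\]
A vector $\bg$ extends to $\cK(D^+,f)$ if and only if $\varphi(\bg)=0$, and then it has $|G^{n_x}/\bA_xG^{n_x}|$ extensions. Therefore $X^+=X|\operatorname{coker}\varphi|\ge X$.

Suppose that $C_x\cong\Z/p\Z$, and let $u$ span the left kernel of $\bA_x$ mod $p$. The target of $\varphi$ is then $G/pG$, and $\varphi(\bg)=u^T\bB(\bg_y)_{y<x}$ mod $pG$. The row vector $u^T\bB$ is uniform mod $p$. The reductions of $(\bg_y)_{y<x}$ mod $pG$ form an $\F_p$-vector space of size $X/X'$. So with conditional probability $X'/X$ we have $\varphi=0$, that is, $X^+=pX$. By Lemma~\ref{lemCL}, $(1-1/p)\P(C_x\cong\Z/p\Z)\ge\alpha$. Thus
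\[\E\frac1{X^+}\le\E\frac1X-\alpha\,\E\frac{X'}{X^2}.\]
The Cauchy--Schwarz inequality gives $(\E X^{-1})^2\le\E(X'X^{-2})\,\E (X')^{-1}$. With $W=W(D,f)$ and $W'=W(D,f')$, it follows that
\[\frac1{W(D^+,f)}\le\frac1W-\frac{\alpha W'}{W^2}\le\frac1{W+\alpha W'}.\]
Comparing this with \eqref{recursion} completes the induction.
\end{proof}

For the upper bound, apply Lemma~\ref{lemmoment} with $G=\Z/p^d\Z$. A map $H$ is determined by the $d$-family $S(H)$ and the positive integers $a_x=\ell(H_x/H_x^-)$, $x\in S(H)$. Since $\sum_{a\ge1}|\Sur(C,\Z/p^a\Z)|=|C|-1$, we get
\[\E\big(|\Gamma/p^d\Gamma|\ \big|\ (\bA_x)\big)\le\sum_S\prod_{x\in S}|C_x|,\]
where $S$ runs over the $d$-families. Lemma~\ref{lemCL} gives $\E|C_x|^{1/2}\le14$. By Jensen's inequality and the subadditivity of the square root,
\begin{equation}\label{half}\E|\Gamma/p^d\Gamma|^{1/2}\le N_d(14).\end{equation}

The following standard inequality lets us change the argument of $N_d$.

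\begin{claim}
Let $N(z)=\sum_Sz^{|S|}$, where $S$ runs over a nonempty family of sets closed under taking subsets. Then $N(tz)\ge N(z)^t$ for $z>0$ and $0\le t\le1$.
\end{claim}
\begin{proof}
We use induction on the ground set. Splitting on an element which belongs to some member, write $N=N_0+zN_1$, and let $\rho=N_1(z)/N_0(z)\le1$. Then
\[N(tz)\ge N_0(z)^t(1+tz\rho^t)\ge N_0(z)^t(1+tz\rho)\ge N_0(z)^t(1+z\rho)^t=N(z)^t.\qedhere\]
\end{proof}

Thus $N_d(\alpha)\ge N_d^\alpha$ and $N_d(14)\le N_d^{14}$. Part (a) now follows from Lemma~\ref{lemneg} and \eqref{half}, by the inequalities of Markov and Jensen.

For (b), Dilworth's theorem covers $P$ by $w$ chains. So each $d$-family has at most $dw$ elements, and $N_d(\alpha)\ge\alpha^{dw}N_d$. Along a chain, the numbers $a_x$ above have sum at most $d$. Hence their total is at most $dw$, and each $S$ comes from at most $2^{dw}$ maps $H$. We obtain
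\[\E\frac{N_d}{|\Gamma/p^d\Gamma|}\le(8p)^{dw},\qquad\E\frac{|\Gamma/p^d\Gamma|}{N_d}\le2^{dw},\]
and Markov's inequality gives the tail bound. Finally, each $d$-family is the union of at least one and at most $2^{d^2w}$ ordered $d$-tuples of antichains. Therefore $2^{-d^2w}Z(P)^d\le N_d\le Z(P)^d$. Taking the difference of the estimates for $d=i$ and $d=i-1$ proves tightness.

\section{The proof of Theorem~\ref{thmlimit}}

\subsection{The outline of the proof}

We drop the index $h$, and assume without loss of generality that $d\ge2$. For a group $\Gamma$, write $\nu(\Gamma)=(\rank(p^{e-1}\Gamma))_{e=1}^d$. Part (a) is proved in the following steps.
\begin{itemize}
\item We cut $P$ into layers such that almost all down-sets lie between consecutive cuts.
\item When the layers are added one by one, $\nu$ evolves almost like a time-changed Poisson walk. The errors are controlled by the slack in the inequality \eqref{ratio}, which is negligible by assumption.
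\item After a short initial period all the $d$ columns are long, and from then on the errors are summable.
\item The Poisson walk forgets its initial state, and has the required limit.
\end{itemize}

\subsection{The Poisson walk}

Start from a finite abelian $p$-group $\mathcal G_0$. At the jump times of a Poisson process of rate $1/(p-1)$, replace the current group $\Gamma$ by $\Gamma'=(\Gamma\oplus\Z_p)/\langle(b,p)\rangle$, where $b\in\Gamma$ is uniform. Let $\mathcal G_t$ be the group at time $t$. The partition-valued process obtained in this way is the reflected Poisson walk of Van Peski~\cite{VPtasep,VPlocal}. We derive the two properties that we need.

At a jump, $|\Gamma/p^e\Gamma|$ is multiplied by $p$ if $b\in p\Gamma+\Gamma[p^{e-1}]$, and it is unchanged otherwise. Indeed, this is the condition for $\phi(b)$ to be divisible by $p$ for all $\phi\in\Hom(\Gamma,\Z/p^e\Z)$. These events increase with $e$, and have probabilities $p^{-\nu_e}$. So $\nu(\mathcal G_t)$ is a Markov chain in which each jump adds $1$ to a single coordinate, and $\nu_1+\dots+\nu_e$ increases at rate $p^{-\nu_e}/(p-1)$.

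\begin{lemma}\label{lemwalk}
Let the deterministic group $\mathcal G_0$ and time $\tau$ depend on $h$ in such a way that $|\mathcal G_0/p\mathcal G_0|=o(Z)$ and $\tau/Z\to1$. Then \eqref{conv} holds for $\mathcal G_\tau$.
\end{lemma}
\begin{proof}
A homomorphism $\Gamma\to G$ with image $H$ has on average $|(G/H)[p]|$ extensions to $\Gamma'$. This number is $1$ plus $p-1$ times the number of index $p$ subgroups of $G$ containing $H$. Hence $M_G(t)=\E|\Hom(\mathcal G_t,G)|$ satisfies $M_G'=\sum_{[G:H]=p}M_H$, and so
\[M_G(\tau)=\sum_{r=0}^{\ell(G)}\frac{\tau^r}{r!}\sum_{G=H_0\supset\dots\supset H_r}|\Hom(\mathcal G_0,H_r)|,\]
where each inclusion has index $p$. Since $|\Hom(\mathcal G_0,H)|\le|\mathcal G_0/p\mathcal G_0|^{\ell(H)}$, the terms with $r<\ell(G)$ are $o(Z^{\ell(G)})$. The last term is $c(G)\tau^{\ell(G)}/\ell(G)!$. Now apply Theorem~\ref{thmNVP}.
\end{proof}

\subsection{Details of the proof of part (a)}

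\paragraph{Layers.} By \eqref{ratio}, our assumption means that
\begin{equation}\label{excess}\sum_{I,J}\big(\theta^{\kappa(I,J)}-\theta\big)^+=o(Z^2).\end{equation}
No element of $I\setminus J$ is comparable with an element of $J\setminus I$, so incomparable down-sets have $\kappa\ge2$. Hence we can let $k\to\infty$ so slowly that $k+1$ independent uniform down-sets are distinct and form a chain with probability $1-o(1)$.

Let $D_1\subset\dots\subset D_{k-1}$ be the first $k-1$ of these down-sets in increasing order, and let $D_0=\emptyset$, $D_k=P$. The $j$th \emph{layer} is $Q_j=D_j\setminus D_{j-1}$, and the $j$th \emph{gap} is the set of down-sets $I$ with $D_{j-1}\subsetneq I\subseteq D_j$. It has $z_j=Z(Q_j)-1$ elements. With probability $1-o(1)$, each of the last two down-sets lies in a gap. By exchangeability, they lie in the same gap with probability at most $2/(k+1)+o(1)$. So we can fix a deterministic choice of the $D_j$ with
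\begin{equation}\label{gaps}\sum_jz_j=(1-o(1))Z,\qquad\sum_jz_j^2=o(Z^2).\end{equation}

\paragraph{Adding one layer.} Let $\bM$ be the matrix defining $\Gamma_P$, and let $\bB_j$ be its submatrix with rows in $Q_j$ and columns in $D_{j-1}$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by all of $\bM_{Q_1},\dots,\bM_{Q_k}$ and by $\bB_1,\dots,\bB_j$. Write $\E_j$ and $\P_j$ for conditioning on $\mathcal F_{j-1}$. Given $\mathcal F_{j-1}$, the matrix $\bB_j$ is Haar distributed on an additive group of matrices.

Let $R_{j,e}$ be the kernel of $\bM_{D_j}$ over $\Z/p^e\Z$, and let $Y_j=|R_{j,1}|$. Let $U_j$ be the left kernel of $\bM_{Q_j}$ over $\T$, and let $y_j=|U_j[p]|-1$. The $y_j$ are independent, and $\E y_j=z_j$. Define
\[W_{j,e}=\{u\in U_j[p^e]\,:\,u^T\bB_j\bg=0\text{ for all }\bg\in R_{j-1,e}\}.\]
This is the dual of the cokernel of the map, induced by $\bB_j$, from $R_{j-1,e}$ to the quotient by the column space of $\bM_{Q_j}$ mod $p^e$. As in the proof of Lemma~\ref{lemneg}, we get
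\begin{equation}\label{increment}|R_{j,e}|=|R_{j-1,e}|\,|W_{j,e}|.\end{equation}
Also $W_{j,1}\subseteq\dots\subseteq W_{j,d}$, because reduction maps $R_{j-1,e+1}$ into $R_{j-1,e}$.

Write $\nu=\nu(\Gamma_{D_{j-1}})$. The image of $R_{j-1,e}$ in $R_{j-1,1}$ has $p^{\nu_e}$ elements. The image of $R_{j-1,d}$ in $R_{j-1,2}$ has $p^{\nu_{d-1}+\nu_d}\ge p^{2\nu_d}$ elements. For $u$ of order $p$ or $p^2$, membership in $W_{j,e}$ is a condition on these images, and we compare such conditions as follows.

\begin{claim}\label{claimmono}
Let $R$ be a finite abelian $p$-group, and let $\varphi$ be uniform on a subgroup of $\Hom(R,\T^s)$. Then $|V|^s\,\P(\varphi|_V=0)$ is an increasing function of the subgroup $V\subseteq R$.
\end{claim}
\begin{proof}
Let $V\subseteq V'$. Given that $\varphi|_V=0$, the restriction $\varphi|_{V'}$ is uniform on a subgroup of $\Hom(V'/V,\T^s)$. So it vanishes with probability at least $|V'/V|^{-s}$.
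\end{proof}

We introduce three error terms:
\begin{align*}
a_j&=Y_{j-1}\,\E_j(|W_{j,1}|-1)-y_j,\\
b_j&=Y_{j-1}^2\,\E_j\big((|W_{j,1}|-1)(|W_{j,1}|-p)\big),\\
b_j'&=|R_{j-1,2}|\;\E_j\big|W_{j,2}\setminus W_{j,2}[p]\big|.
\end{align*}
Note that $(|W|-1)(|W|-p)$ counts the linearly independent ordered pairs in an $\F_p$-vector space $W$. Apply Claim~\ref{claimmono} to $\varphi=u^T\bB_j$ for $u$ of order $p$, to pairs of such maps, and to $u$ of order $p^2$. Summing over $u$, we obtain for $e\le d$ that
\begin{gather}
y_j\le p^{\nu_e}\,\E_j(|W_{j,e}[p]|-1)\le y_j+a_j,\label{first}\\
y_j(y_j+1-p)\le p^{2\nu_e}\,\E_j\big((|W_{j,e}[p]|-1)(|W_{j,e}[p]|-p)\big)\le b_j,\label{second}\\
\P_j(W_{j,d}\text{ has an element of order }p^2)\le b_j'\,p^{-2\nu_d}.\label{third}
\end{gather}
In particular, all three error terms are nonnegative.

\begin{claim}\label{claimerr}
We have $\sum_j\E a_j=o(Z)$ and $\sum_j\E(b_j+b_j'+y_j^2)=o(Z^2)$.
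\end{claim}
\begin{proof}
By \eqref{increment}, $\E(y_j+a_j)=\E Y_j-\E Y_{j-1}$. These sum to $Z-1$, so the first statement follows from \eqref{gaps}.

Since $Y_{j-1}$ and $y_j$ are independent, \eqref{gaps} also gives
\begin{equation}\label{halfZ}\sum_j\E(Y_{j-1}y_j)=\sum_jZ(D_{j-1})z_j\ge\sum_{i<j}z_iz_j=\Big(\frac12-o(1)\Big)Z^2.\end{equation}
The identity $x^2-1=(p+1)(x-1)+(x-1)(x-p)$, together with \eqref{increment}, shows that
\[\E Y_j^2-\E Y_{j-1}^2\ge(p+1)\E(Y_{j-1}y_j)+\E b_j.\]
The left sides sum to $(\theta+o(1))Z^2$ by assumption. So \eqref{halfZ} gives $\sum\E b_j=o(Z^2)$, and then \eqref{second} gives $\sum\E y_j^2=o(Z^2)$.

Finally, $|R_{j-1,2}|=Y_{j-1}p^{\nu_2}$. By \eqref{increment} and \eqref{first},
\[\E|R_{j,2}|-\E|R_{j-1,2}|\ge\E(Y_{j-1}y_j)+\E b_j'.\]
By Lemma~\ref{lemmoment}, $\E|R_{k,2}|$ is the number of pairs of down-sets $I\subseteq J$, which is at most $(Z^2+Z)/2$. So \eqref{halfZ} gives $\sum\E b_j'=o(Z^2)$.
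\end{proof}

We can now compare one step with the Poisson walk. By \eqref{second} and \eqref{third},
\[\P_j(|W_{j,d}|>p)\le(b_j+b_j')p^{-2\nu_d}.\]
Outside this event, \eqref{increment} shows that the step adds $1$ to the first coordinate $e$ with $W_{j,e}\ne0$, if there is one, and changes nothing else. For an $\F_p$-vector space $W$, the difference between $(|W|-1)/(p-1)$ and the indicator of $W\ne0$ lies between $0$ and $(|W|-1)(|W|-p)$. So \eqref{first} and \eqref{second} yield
\[\Big|\P_j(W_{j,e}\ne0)-\frac{y_jp^{-\nu_e}}{p-1}\Big|\le a_jp^{-\nu_d}+b_jp^{-2\nu_d}.\]
Run the Poisson walk from $\nu$ for time $y_j$. Its first $d$ coordinates make two or more jumps with probability at most $y_j^2p^{-2\nu_d}$. The sum $\nu_1+\dots+\nu_e$ increases with probability $1-\exp(-y_jp^{-\nu_e}/(p-1))$. Hence the conditional law of $\nu(\Gamma_{D_j})$ is within
\begin{equation}\label{step}O_d\big(a_jp^{-\nu_d}+(b_j+b_j'+y_j^2)p^{-2\nu_d}\big)\end{equation}
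of the law of this walk in total variation.

\paragraph{The initial period.} Fix $0<\delta<1$, and let $j_0$ be the first index with $z_1+\dots+z_{j_0}\ge\delta Z$. Let $\mathcal G_0=\Gamma_{D_{j_0}}$ and $\tau=\sum_{j>j_0}y_j$. By \eqref{gaps}, Claim~\ref{claimerr} and Chebyshev's inequality,
\begin{equation}\label{initial}\E|\mathcal G_0/p\mathcal G_0|=Z(D_{j_0})\le(\delta+o(1))Z,\qquad\tau/Z\to1-\delta\ \text{ in probability.}\end{equation}

\begin{claim}\label{claimtight}
The variables $Zp^{-\nu_d(\mathcal G_0)}$ are tight.
\end{claim}
\begin{proof}
For an exact sequence $0\to G'\to G\to G''\to0$ of finite abelian $p$-groups and $a,b\ge0$, we have
\begin{equation}\label{Weyl}|G/p^{a+b}G|\ge|G'/p^aG'|\,|G''/p^bG''|.\end{equation}
Indeed, $p^bG\cap G'$ has index $|p^bG''|$ in $p^bG$, so $|p^{a+b}G|\le|p^aG'|\,|p^bG''|$.

Fix $s$. Merge the first $j_0$ layers into $s$ consecutive groups $Q_1',\dots,Q_s'$, in each of which the $z_j$ sum to $(1+o(1))\delta Z/s$. The variables $X_i=|\Gamma_{Q_i'}/p\Gamma_{Q_i'}|$ are independent, and $\E X_i=Z(Q_i')\ge(1+o(1))\delta Z/s$. The down-sets of $Q_i'$ correspond to the down-sets of $P$ between two cuts, and this correspondence preserves $\kappa$. So Lemma~\ref{lemsecond} and \eqref{excess} give $\E X_i^2\le(\theta+o(1))(\E X_i)^2$. By the Paley--Zygmund inequality, for large $h$,
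\[\P\big(X_i\ge\delta Z/(3s)\big)\ge1/(8\theta).\]
If $s$ is large, then at least $d$ of these events occur with probability close to $1$. In that case \eqref{exact} and \eqref{Weyl} give $|\mathcal G_0/p^d\mathcal G_0|\ge(\delta Z/(3s))^d$. Since
\[p^{\nu_d(\mathcal G_0)}\ge|\mathcal G_0/p^d\mathcal G_0|\,\big/\,|\mathcal G_0/p\mathcal G_0|^{d-1},\]
the claim follows from \eqref{initial}.
\end{proof}

\paragraph{Conclusion.} The quantity $\nu_d(\Gamma_{D_j})$ is nondecreasing in $j$. Hence, by Claims~\ref{claimerr} and~\ref{claimtight}, the errors \eqref{step} for $j>j_0$ have sum $o(1)$ in expectation, outside an $\mathcal F_{j_0}$-measurable event of arbitrarily small probability. Coupling step by step, we obtain
\[d_{TV}\big(\nu(\Gamma_P),\nu(\mathcal G_\tau)\big)\to0,\]
where the walk is run conditionally on $(\mathcal G_0,\tau)$. This holds for every fixed $\delta$, so it also holds if $\delta\to0$ slowly enough. By \eqref{initial}, we may then assume that $|\mathcal G_0/p\mathcal G_0|/Z\to0$ and $\tau/Z\to1$ in probability. Every subsequence has a further subsequence along which these limits hold almost surely, and along it Lemma~\ref{lemwalk} applies conditionally. This proves (a).

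\subsection{The proof of part (b)}

Let the width be at most $w$. One element from each component of $I\triangle J$ gives an antichain, so $\kappa\le w$. Given $I\cap J$ and $I\cup J$, with $\kappa\ge1$, the down-sets $I$ and $J$ are comparable with probability $2^{1-\kappa}$. Hence $\Theta(P)\to\theta$ if and only if $I$ and $J$ are comparable with probability tending to $1$. The first statement now follows from (a).

Conversely, suppose that $\rank(\Gamma_P)-t_h$ converges to $\mathcal L_{1,p^{-1},\chi'}$. By Theorem~\ref{thmshape}(b), $t_h-\log_pZ$ is bounded. An order-preserving map $H:P\to\Sub(\F_p^3)$ is determined by its restriction to the $3$-family $S(H)$. So Lemma~\ref{lemmoment} gives
\[\E|\Gamma_P/p\Gamma_P|^3\le|\Sub(\F_p^3)|^{3w}Z^3.\]
Thus the first two moments of $p^{\rank(\Gamma_P)-t_h}$ converge to those of the limit, and $\Theta(P)\to\theta$. This completes the proof.

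\appendix
\section{Appendix: the proof of Proposition~\ref{propblock}}

We combine the level set method of Hal\'asz~\cite{Halasz} with the swapping argument of Kahn, Koml\'os and Szemer\'edi~\cite{KKS}. Related arguments for cokernels appear in \cite{Maples,NW}. We assume throughout that $n$ is large.

\begin{lemma}\label{lemrow}
There is a $\delta=\delta(p,\varepsilon)>0$ with the following property. Let $q_0=p^{\lfloor\delta n\rfloor}$, and let $X_1,\dots,X_n\in\Z_p^n$ be independent balanced vectors. With probability at least $1-Ke^{-cn}$ over $X_1,\dots,X_{n-1}$, the law of $X_n$ in $(\Z/q_0\Z)^n/\langle X_1,\dots,X_{n-1}\rangle$ is within $Ke^{-cn}$ of uniform.
\end{lemma}

Let us first deduce the proposition. A Haar variable is balanced, since necessarily $\varepsilon\le1-1/p$. Replace the rows of $\bA$ one by one with Haar vectors. By Lemma~\ref{lemrow}, each replacement changes the law of $\cok(\bA)/q_0\cok(\bA)$ by at most $Ke^{-cn}$. By Lemma~\ref{lemCL}, the final law is exponentially close to that of a Cohen--Lenstra group, which has order less than $q_0$ with probability $1-O(1/q_0)$. A finitely generated $\Z_p$-module $G$ with $|G/q_0G|<q_0$ satisfies $q_0G=0$. This proves the first statement. For the second one, apply the lemma to $n-1$ columns of $\bA$ and to $X_n=\bb$. If $q_0\cok(\bA)=0$, then $\Z_p^n/\bA\Z_p^n$ is a quotient of the group in the lemma, and the statement follows.

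\begin{proof}[Proof of Lemma~\ref{lemrow}]
The constant $\delta$ is chosen last, after $\gamma,\sigma,R,\beta$ below. The letter $q$ denotes a power of $p$ with $p\le q\le q_0$. We view $\T$ inside $\mathbb R/\Z$. The character group of our quotient is
\[\cK=\{v\in\T[q_0]^n\,:\,X_j\cdot v=0\text{ for all }j<n\}.\]
Let $\xi_{il}$ be the difference of two independent copies of the $l$th coordinate of $X_i$. It is a unit with probability at least $\varepsilon$. Set
\[f_{il}(t)=\E\sin^2(\pi\xi_{il}t),\qquad F_i(v)=\sum_lf_{il}(v_l).\]
Then $\sqrt{F_i}$ is subadditive, and
\[\big|\E\exp(2\pi\sqrt{-1}\,X_i\cdot v)\big|^2=\prod_l(1-2f_{il}(v_l))\le e^{-2F_i(v)}.\]
For $v$ of order $q$, define
\[S_i(v,\mu)=\sum_{u\in\langle v\rangle}e^{-\mu F_i(u)},\qquad S(v)=\max_{i\le n}S_i(v,1),\qquad\rho(v)=S(v)/q.\]
Fourier inversion gives $\P(X_j\cdot v=0)\le\rho(v)$ for all $j$.

\emph{Step 1: sparse vectors.} A vector of order $p$ lies in $\cK$ with probability at most $(1-\varepsilon)^{n-1}$. So for a small $\gamma>0$, outside an exponentially unlikely event, all elements of order $p$ in $\cK$ have more than $\gamma n$ nonzero coordinates. Such an element $u$ satisfies $F_i(u)\ge\sigma n$ for all $i$, where $\sigma=\gamma\varepsilon\sin^2(\pi/p)$.

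From now on we consider only those $v\ne0$ for which the elements of order $p$ in $\langle v\rangle$ satisfy these bounds. Call such a $v$ \emph{light} if $S(v)\le4$, and \emph{heavy} otherwise.

\emph{Step 2: heavy vectors.} The expected number of light vectors in $\cK$ is at most $\sum_qq^n(4/q)^{n-1}\le q_04^n$. So we may assume that there are fewer than $8^n$ of them. If $\cK$ contains a heavy vector, take one of the smallest order $q$. Then
\[|\cK[q]|\le|\cK[q/p]|\,|\cK[p]|\le L:=(8p)^n.\]
Fix $q$ and $i$, and let $\mathcal H$ be the set of heavy $v$ of order $q$ with $S(v)=S_i(v,1)$. Let $E_v$ be the event that $v\in\cK$ and $|\cK[q]|\le L$. It is enough to show that $\sum_{v\in\mathcal H}\P(E_v)$ is exponentially small.

Let $R=4(32p)^3$ and $\mu=R^{-2}$. For $v\in\mathcal H$, put $\Lambda_t=\{u\in\langle v\rangle:F_i(u)\le t\}$. The $R$-fold sumset of $\Lambda_t$ contains $0$, and it lies in $\Lambda_{R^2t}$. If $R^2t<\sigma n$, it has no element of order $p$, so its stabilizer is trivial. Kneser's theorem (see \cite{TV}) then gives $|\Lambda_{R^2t}|\ge R(|\Lambda_t|-1)+1$. Therefore, for small $\delta$,
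\[S(v)=\int_0^\infty|\Lambda_t|e^{-t}\,dt\le1+\frac{S_i(v,\mu)}R+q_0e^{-\mu\sigma n}\le2+\frac{S_i(v,\mu)}R.\]
As $v$ is heavy, $S_i(v,\mu)\ge RS(v)/2$.

Let $Y$ be a vector with independent coordinates, the $l$th being the sum of a Poisson$(\mu/2)$ number of independent copies of $\xi_{il}$. Its Fourier transform is $e^{-\mu F_i}$. Hence
\[\P(Y\cdot v=0)=S_i(v,\mu)/q\ge R\rho(v)/2.\]
Each coordinate of $Y$ lies in a given class mod $p$ with probability at most $1-\mu\varepsilon/4$. A subspace of $\F_p^n$ of dimension at most $n/2$ is parametrized by at most $n/2$ coordinates. So it contains $Y$ mod $p$ with probability at most $(1-\mu\varepsilon/4)^{n/2}$, which is at most $1/q_0\le\rho(v)$ for small $\delta$. Take $s=\lfloor n/2\rfloor$ independent copies $Y_1,\dots,Y_s$, independent of the $X_j$. With probability at least $(R\rho(v)/4)^s$, they all annihilate $v$ and are linearly independent mod $p$.

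Suppose that this event and $E_v$ both occur. The subgroup $V$ of $(\Z/q\Z)^n$ generated by $X_1,\dots,X_{n-1},Y_1,\dots,Y_s$ has rank at most $n$, and the $Y_j$ are independent in $V/pV$. So $V$ is generated by the $Y_j$ and the vectors $X_j$, $j\in J$, for some $J\subseteq\{1,\dots,n-1\}$ of size $n-s$. Thus the following event $E_{v,J}$ occurs: the annihilator of $Y_1,\dots,Y_s$ and $(X_j)_{j\in J}$ in $\T[q]^n$ contains $v$, and it has at most $L$ elements. The other $s-1$ vectors $X_j$ are independent of $E_{v,J}$, and they also annihilate $v$. Hence
\[\P(E_v)\,(R\rho(v)/4)^s\le\rho(v)^{s-1}\sum_J\P(E_{v,J}).\]
For each $J$, we have $\sum_v\P(E_{v,J})\le L$. Since $s\ge n/3$ and $\rho(v)\ge1/q_0$, we conclude that
\[\sum_{v\in\mathcal H}\P(E_v)\le q_0(4/R)^s2^nL\le q_02^{-n}.\]

\emph{Step 3: light vectors with a large Fourier coefficient.} Let $v$ be light of order $q$, with $F_i(v)\le\beta n$ for some $i$. Subadditivity gives $\sigma n\le F_i((q/p)v)\le q^2\beta n$, so $q\ge\sqrt{\sigma/\beta}$. Multiplication by a unit permutes $\T[q]$. Conditioning $\xi_{il}$ to be a unit and using Jensen's inequality, we get
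\[\sum_{t\in\T[q]}e^{-f_{il}(t)/\beta}\le\sum_{t\in\T[q]}e^{-\varepsilon\sin^2(\pi t)/\beta}\le1+q\sqrt{\beta/\varepsilon}\le q\big(\sqrt{\beta/\sigma}+\sqrt{\beta/\varepsilon}\big).\]
Choose $\beta$ so that the right side is at most $q/(8e)$. For given $q$ and $i$, the number of such $v$ is then at most
\[\sum_{v\in\T[q]^n}e^{\,n-F_i(v)/\beta}\le(q/8)^n.\]
Each of them lies in $\cK$ with probability at most $(4/q)^{n-1}$. So the probability that $\cK$ contains one is at most $q_02^{-n}$, and we can take a union bound over $q$ and $i$.

\emph{Step 4: conclusion.} Outside an exponentially unlikely event, every nonzero $v\in\cK$ now satisfies $F_i(v)>\beta n$ for all $i\le n$. As $\cK$ is a group, every such $v$ has $S(v)\le1+q_0e^{-\beta n}\le1+1/n$. The expected number of vectors in $\cK$ with $S(v)\le 1+1/n$ is at most $\sum_qq(1+1/n)^{n-1}\le2eq_0$. If $\delta$ is small, it follows that $|\cK|\le e^{\beta n/2}$, again outside an exponentially unlikely event. The distance of the law of $X_n$ from uniform is then at most
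\[\sum_{0\ne v\in\cK}e^{-F_n(v)}\le e^{-\beta n/2}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{CL} H. Cohen and H. W. Lenstra, Jr. Heuristics on class groups of number fields. In \emph{Number Theory, Noordwijkerhout 1983}, Lecture Notes in Math. 1068, 33--62, 1984.
\bibitem{DM} A. L. Dulmage and N. S. Mendelsohn. Coverings of bipartite graphs. \emph{Canad. J. Math.} 10:517--534, 1958.
\bibitem{FW} E. Friedman and L. C. Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Quebec, 1987)}, 227--239, 1989.
\bibitem{Gansner} E. R. Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. \emph{SIAM J. Algebraic Discrete Methods} 2:429--440, 1981.
\bibitem{GK} C. Greene and D. J. Kleitman. The structure of Sperner $k$-families. \emph{J. Combin. Theory Ser. A} 20:41--68, 1976.
\bibitem{Halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8:197--211, 1977.
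\bibitem{JKLY} H. Jang, N. Kaplan, J. Lee and M. Yu. A mod $p$ determinant criterion for Cohen--Lenstra convergence of random $p$-adic matrices with prescribed zero patterns. arXiv:2606.06993.
\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi. On the probability that a random $\pm1$-matrix is singular. \emph{J. Amer. Math. Soc.} 8:223--240, 1995.
\bibitem{KLY} D. Y. Kang, J. Lee and M. Yu. Random $p$-adic matrices with fixed zero entries and the Cohen--Lenstra distribution. arXiv:2409.01226.
\bibitem{Lvov} N. Lvov. Quantitative universality for products of i.i.d.\ random matrices. arXiv:2609.10899.
\bibitem{Maples} K. Maples. Cokernels of random matrices satisfy the Cohen--Lenstra heuristics. arXiv:1301.1239.
\bibitem{Mband} A. M\'esz\'aros. A phase transition for the cokernels of random band matrices over the $p$-adic integers. arXiv:2408.13037.
\bibitem{Mes} A. M\'esz\'aros. Universal constant order fluctuations for the cokernels of block triangular matrices. arXiv:2411.11085.
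\bibitem{Mbidiag} A. M\'esz\'aros. The rank evolution of block bidiagonal matrices over finite fields. arXiv:2504.12275.
\bibitem{NVP1} H. H. Nguyen and R. Van Peski. Universality for cokernels of random matrix products. \emph{Adv. Math.} 438, 2024.
\bibitem{NVP2} H. H. Nguyen and R. Van Peski. Rank fluctuations of matrix products and a moment method for growing groups. arXiv preprint, 2024.
\bibitem{NW} H. H. Nguyen and M. M. Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Invent. Math.} 228:1--76, 2022.
\bibitem{Raj} I. Rajagopal. Universality for cokernels of partially random integral matrices. arXiv:2607.06952.
\bibitem{RV} T. Rossmann and C. Voll. Groups, graphs, and hypergraphs: average sizes of kernels of generic matrices with support constraints. arXiv:1908.09589.
\bibitem{Saks} M. Saks. \emph{Duality properties of finite set systems}. PhD thesis, MIT, 1980.
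\bibitem{TV} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\bibitem{VPtasep} R. Van Peski. $q$-TASEP with position-dependent slowing. arXiv:2112.03725.
\bibitem{VPlocal} R. Van Peski. Local limits in $p$-adic random matrix theory. arXiv:2310.12275.
\bibitem{VPtri} R. Van Peski. The rank of a random triangular matrix over $\mathbb F_q$. arXiv:2407.19578.
\bibitem{Wood} M. M. Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{Amer. J. Math.} 141:383--398, 2019.
\end{thebibliography}

\end{document}
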